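\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,mathtools,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Res}{Res}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Sharp symmetric Grothendieck inequality}
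\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symmetric Grothendieck inequality of Friedland and Lim compares the largest absolute value of a quadratic form on vectors with its largest absolute value on scalars. It has a constant $K_\gamma$ for variables of norm one and a constant $K_\Gamma$ for variables of norm at most one. We determine the first exactly: $K_\gamma=\pi-1$ over $\R$ and $K_\gamma=8/\pi-1$ over $\C$. For the second we show that $1.963<K_\Gamma\le 2\pi/3$ over $\R$ and $1.504<K_\Gamma<8/\pi-1$ over $\C$. Over both fields, therefore, $K_\Gamma$ lies strictly between the Grothendieck constant and $K_\gamma$. The main step is to show that the nonlinear part of Grothendieck's arcsine identity is, after normalization, itself a correlation matrix of random signs. It follows that the Nesterov $\pi/2$-Theorem holds for every quadratic form that is nonnegative on the vertices of the cube, and that hyperplane rounding has differential approximation ratio $2/\pi$ for arbitrary quadratic forms. It also follows that $K_\gamma$ is the threshold for polynomial-time approximation of the scalar problem, unless $\mathrm{P}=\mathrm{NP}$.
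\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk=\R$ or $\C$. The Grothendieck constant $K_\G^\Bbbk$ is the least number such that
\[
\max_{\lVert x_i\rVert=\lVert y_j\rVert=1}\biggl\lvert\sum_{i,j}b_{ij}\langle x_i,y_j\rangle\biggr\rvert
\le K_\G^\Bbbk\max_{\lvert\varepsilon_i\rvert=\lvert\delta_j\rvert=1}\biggl\lvert\sum_{i,j}b_{ij}\bar\varepsilon_i\delta_j\biggr\rvert
\]
for all matrices $B$ over $\Bbbk$, with vectors of any dimension on the left \cite{Grothendieck}. Neither $K_\G^\R$ nor $K_\G^\C$ is known. The classical upper bounds of Krivine \cite{Krivine} and Haagerup \cite{Haagerup} are below $1.783$ and $1.405$ respectively, and recent work of Heilman, Jones, and Malavolta \cite{HJM1,HJM2} gives
\[
1.773\le K_\G^\R\le 1.7799,\qquad 1.4<K_\G^\C<1.4049.
\]
This article is about the corresponding inequality for quadratic forms. We will see that its best constant, for unit vectors, has a closed form over both fields.

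\subsection{Symmetric Grothendieck constants}

For an $n\times n$ symmetric or Hermitian matrix $A$, Friedland and Lim \cite{FL} consider
\begin{align*}
\lVert A\rVert_\gamma&\coloneqq\max_{\lVert x_i\rVert=1}\biggl\lvert\sum_{i,j}a_{ij}\langle x_i,x_j\rangle\biggr\rvert,&
\lVert A\rVert_\theta&\coloneqq\max_{\lvert\delta_i\rvert=1}\biggl\lvert\sum_{i,j}a_{ij}\bar\delta_i\delta_j\biggr\rvert,\\
\lVert A\rVert_\Gamma&\coloneqq\max_{\lVert x_i\rVert\le1}\biggl\lvert\sum_{i,j}a_{ij}\langle x_i,x_j\rangle\biggr\rvert,&
\lVert A\rVert_\Theta&\coloneqq\max_{\lvert\delta_i\rvert\le1}\biggl\lvert\sum_{i,j}a_{ij}\bar\delta_i\delta_j\biggr\rvert,
\end{align*}
where $x_i\in\Bbbk^n$ and $\delta_i\in\Bbbk$. The \emph{symmetric Grothendieck constants} $K_\gamma^\Bbbk$ and $K_\Gamma^\Bbbk$ are the least numbers such that
\[
\lVert A\rVert_\gamma\le K_\gamma^\Bbbk\lVert A\rVert_\theta,\qquad
\lVert A\rVert_\Gamma\le K_\Gamma^\Bbbk\lVert A\rVert_\Theta
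\]
for all $n$ and $A$. By \cite[Theorem~4.3 and Proposition~4.4]{FL},
\begin{equation}\label{eq:old}
K_\G^\R\le K_\Gamma^\R\le K_\gamma^\R\le\sinh\frac\pi2\approx2.3013,\qquad
K_\G^\C\le K_\Gamma^\C\le K_\gamma^\C\le\frac8\pi-1\approx1.5465.
\end{equation}
Oertel \cite{Oertel} later extended the inequality to arbitrary square matrices with the same range for the constants, and Friedland, Lai, and Lim \cite{FLL} proved a quaternionic version. The only better estimate we know of is $K_\gamma^\R\le\sqrt2(8/\pi-1)\approx2.1870$, stated in \cite[Corollary~4.6]{FL}. Its proof applies Krivine's rank-two constant $\sqrt2$ to quadratic forms, and we will see in Section~\ref{sec:lower} that this step is not valid. The estimate itself is true, as it follows from ours.

Our main result, Theorem~\ref{thm:main}, is that
\begin{equation}\label{eq:new1}
K_\gamma^\R=\pi-1\approx2.1416,\qquad K_\gamma^\C=\frac8\pi-1,
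\end{equation}
and that
\begin{equation}\label{eq:new2}
1.963<K_\Gamma^\R\le\frac{2\pi}3\approx2.0944,\qquad 1.504<K_\Gamma^\C<\frac8\pi-1.
\end{equation}
Thus the last inequality in \eqref{eq:old} is an equality and the other five are strict. We do not determine $K_\Gamma^\Bbbk$, and over $\C$ we do not quantify the gap in its upper bound.

\subsection{Signed decompositions of correlation matrices}

Grothendieck's identity says that $\frac2\pi\arcsin\langle x_i,x_j\rangle$ is a correlation matrix of random signs. The constant $\sinh(\pi/2)$ arises from inverting $\arcsin$ and estimating the resulting alternating series term by term. We will instead use the two-term identity
\begin{equation}\label{eq:idea}
t=\frac\pi2\cdot\frac2\pi\arcsin t-\Bigl(\frac\pi2-1\Bigr)\cdot\frac2\pi\arcsin y(t),\qquad
y(t)\coloneqq\sin\frac{\pi(\arcsin t-t)}{\pi-2}.
\end{equation}
The key fact is that all Taylor coefficients of $y$ are nonnegative. Hence $y$, applied entrywise, preserves correlation matrices, and both terms in \eqref{eq:idea} come from random signs. Their weights add up to $\pi-1$.

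Several ingredients are borrowed. Splitting off the linear part of $\arcsin$ and using that the remainder is positive semidefinite is the method of Rietz \cite{Rietz}, Nesterov \cite{Nesterov}, and Alon and Naor \cite{AN}. Transforming the vectors by a power series before rounding is due to Krivine \cite{Krivine}. Finding the signs of Taylor coefficients by integrating along a branch cut is due to Haagerup \cite{Haagerup}. For $K_\Gamma$ we use smoothed sign functions, in the spirit of \cite{Rietz,Zwick}, and mix several roundings, in the spirit of \cite{BMMN}. Our lower bounds use Grothendieck's example for the $\pi/2$-Theorem minus a multiple of the identity, which is the matrix used by Davie \cite{Davie} and Reeds \cite{Reeds} for $K_\G$. Over $\C$, the upper bound in \eqref{eq:new1} is that of \cite{FL}; what is new there is its sharpness.

\subsection{Polynomial-time approximations}

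Let $q_{\max}$ and $q_{\min}$ be the extreme values of a real quadratic form on $\{-1,1\}^n$, and let $r_{\max}$ and $r_{\min}$ be those of its semidefinite relaxation. Nesterov \cite{Nesterov} showed that hyperplane rounding has expected value at least $\frac2\pi r_{\max}+(1-\frac2\pi)r_{\min}$. This recovers a fraction $2-\pi/2\approx0.429$ of the range $q_{\max}-q_{\min}$; see also Ye \cite{Ye}. In Section~\ref{sec:apps} we replace $r_{\min}$ by the larger number $q_{\min}$, which raises the fraction to $2/\pi\approx0.637$. Using a theorem of Bri\"et, Regev, and Saket \cite{BRS}, we also show that it is NP-hard to approximate $\lVert A\rVert_\theta$ within any factor smaller than $K_\gamma$.

\subsection*{Notations}

We mostly follow \cite{FL}. The unit circle and closed unit disk of $\Bbbk$ are $\T$ and $\D$, so that $\T=\{-1,1\}$ and $\D=[-1,1]$ over $\R$. We set $\langle x,y\rangle=x^*y$, $\sgn z=z/\lvert z\rvert$, and $\sgn0=1$. The space of $n\times n$ symmetric or Hermitian matrices is $\mathbb S^n$, and $\mathbb G^n\subseteq\mathbb S^n$ is the set of correlation matrices, i.e., Gram matrices of $n$ unit vectors. The matrix obtained by applying a function $f$ to all entries of $G$, including the diagonal ones, is $f[G]$. Standard Gaussian variables $Z$ in $\Bbbk$ have $\E\lvert Z\rvert^2=1$, and
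\[
\beta\coloneqq(\E\lvert Z\rvert)^2=\begin{cases}2/\pi&\Bbbk=\R,\\ \pi/4&\Bbbk=\C.\end{cases}
\]
We write $x_+=\max(x,0)$ and $x_-=\max(-x,0)$. The principal branch of $\arcsin$ is holomorphic on $\Omega\coloneqq\C\setminus\{x\in\R:\lvert x\rvert\ge1\}$, and $f(x+\ii0)$ denotes a boundary value from the upper half-plane.

\section{Gaussian rounding}\label{sec:gauss}

The scalar sides of our inequalities are governed by the compact convex sets
\[
\mathcal T^n\coloneqq\conv\{\delta\delta^*:\delta\in\T^n\}\subseteq\mathcal D^n\coloneqq\conv\{\delta\delta^*:\delta\in\D^n\}.
\]
Elements of these sets are produced by the identity of Grothendieck and Haagerup (see \cite[Lemma~2.1]{FLZ}): if $g$ is a standard Gaussian vector and $u,v$ are unit vectors, then
\begin{equation}\label{eq:GH}
\E\bigl(\sgn\langle u,g\rangle\sgn\langle g,v\rangle\bigr)=\varphi(\langle u,v\rangle),\qquad
\varphi(z)\coloneqq\begin{cases}\frac2\pi\arcsin z&\Bbbk=\R,\\ \sgn(z)\,h(\lvert z\rvert)&\Bbbk=\C,\end{cases}
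\end{equation}
where
\begin{equation}\label{eq:h}
h(z)\coloneqq\int_0^{\pi/2}\sin\alpha\,\arcsin(z\sin\alpha)\,d\alpha.
\end{equation}
The next two lemmas are standard.

\begin{lemma}\label{lem:round}
Let $G\in\mathbb G^n$.
\begin{enumerate}[\upshape (i)]
\item $\mathcal T^n$ is closed under Schur products and entrywise conjugation.
\item $\varphi[G]\in\mathcal T^n$, and $\varphi[\rho G]\in\mathcal D^n$ for all $\rho\in[0,1]$.
\item If $\Bbbk=\R$ and $y(t)=\sum_ky_kt^k$ with $y_k\ge0$ and $\sum_ky_k=1$, then $y[G]\in\mathbb G^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because $\T^n$ is closed under coordinatewise products and conjugation, and (iii) follows from the Schur product theorem. For (ii), let $G$ be the Gram matrix of $x_1,\dots,x_n$, let $\xi$ be a standard Gaussian scalar independent of $g$, and set
\[
\delta_i\coloneqq\E\bigl[\sgn\bigl(\sqrt\rho\,\langle x_i,g\rangle+\sqrt{1-\rho}\,\xi\bigr)\bigm|g\bigr]\in\D.
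\]
Using independent copies of $\xi$ for the two factors, \eqref{eq:GH} gives $\E(\delta_i\bar\delta_j)=\varphi(\rho g_{ij})$ for all $i,j$, including $i=j$. If $\rho=1$, then $\delta\in\T^n$.
\end{proof}

\begin{lemma}\label{lem:dual}
Suppose that every $G\in\mathbb G^n$ can be written as $\int C\,d\nu(C)$, where $\nu$ is a real signed measure on $\mathcal D^n$ of total variation at most $K$. Then $\lVert A\rVert_\Gamma\le K\lVert A\rVert_\Theta$ for all $A\in\mathbb S^n$. If $\nu$ can always be taken on $\mathcal T^n$, then also $\lVert A\rVert_\gamma\le K\lVert A\rVert_\theta$.
\end{lemma}
\begin{proof}
The numbers $\lVert A\rVert_\gamma$, $\lVert A\rVert_\theta$, $\lVert A\rVert_\Theta$ are the maxima of $\lvert\tr(AX)\rvert$ over $X$ in $\mathbb G^n$, $\mathcal T^n$, $\mathcal D^n$ respectively. This gives the second claim. For the first, a Gram matrix of vectors in the unit ball has the form $DGD$ with $G\in\mathbb G^n$ and $D$ diagonal with entries in $[0,1]$, and $D\mathcal D^nD\subseteq\mathcal D^n$.
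\end{proof}

\section{Taylor coefficients of rounding functions}\label{sec:taylor}

Let $f$ be odd, holomorphic on $\Omega\setminus\{0\}$, real at real points of this set, and continuous up to the two slits from either side. Cauchy's theorem on the slit disk of radius $r>1$ gives
\begin{equation}\label{eq:res}
\Res_0f=\frac2\pi\int_1^r\Im f(x+\ii0)\,dx+\frac1{2\pi\ii}\int_{\lvert t\rvert=r}f(t)\,dt.
\end{equation}
We will use this once for each field.

\subsection{The arcsine remainder}

We treat the functions needed for $K_\gamma^\R$ and $K_\Gamma^\R$ together. Let $\eta=0$ or $\eta=\pi/6$, and let $\mu$ be the distribution of
\[
\rho=\min\Bigl(1,\frac{\cos\eta}{\cos\alpha}\Bigr),\qquad\alpha\text{ uniform on }[0,\pi/2).
\]
If $\eta=0$, then $\mu$ is the point mass at $1$. If $\eta=\pi/6$, then $\mu$ is supported on $[\sqrt3/2,1]$ and $\mu(\{1\})=2/3$. Define
\begin{gather*}
R(t)\coloneqq\int\frac{\arcsin(\rho t)}\rho\,d\mu(\rho)-t,\\
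a\coloneqq\frac\pi2\int\frac{d\mu(\rho)}\rho=\frac\pi2-\eta+\tan\eta,\qquad
x_0\coloneqq\sec\eta,\qquad b\coloneqq a-x_0,\qquad c\coloneqq\frac\pi{2b}.
\end{gather*}
For $\eta=0$ we have $a+b=\pi-1$ and $c=2.7519\dots$; for $\eta=\pi/6$ we have $a+b=2\pi/3$ and $c=3.3432\dots$. The value $\pi/6$ was chosen because it minimizes $a+b=\pi-2\eta+2\tan\eta-\sec\eta$. The measure $\mu$ was chosen to make $\Re R$ constant on an initial piece of the slit, as the next lemma shows.

\begin{lemma}\label{lem:R}
\begin{enumerate}[\upshape (i)]
\item For $x\ge1$,
\[
R(x+\ii0)=b-(x-x_0)_++\ii J(x),\qquad J(x)\coloneqq\int\frac{\arcosh\max(1,\rho x)}\rho\,d\mu(\rho).
\]
In particular, $R(1)=b$.
\item If $\lvert t\rvert=2$, then $\lvert\Im R(t)\rvert\le4/3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $x\ge0$ we have $\arcsin(x+\ii0)=\arcsin\min(1,x)+\ii\arcosh\max(1,x)$. This gives the imaginary part, and it gives $\Re R(x+\ii0)+x=a$ for $x\ge x_0$. By Tonelli's theorem,
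\[
\Re R(x+\ii0)+x=\int_0^xW(s)\,ds,\qquad W(s)\coloneqq\int_{\rho s<1}\frac{d\mu(\rho)}{\sqrt{1-\rho^2s^2}}.
\]
For $1<s<x_0$, define $\alpha_s\in(0,\eta)$ by $\cos\alpha_s=s\cos\eta$. Then
\[
W(s)=\frac2\pi\int_0^{\alpha_s}\frac{\cos\alpha\,d\alpha}{\sqrt{\sin^2\alpha_s-\sin^2\alpha}}=1.
\]
Hence $\Re R(x+\ii0)$ is constant on $[1,x_0]$, and it equals $a-\max(x,x_0)$ for all $x\ge1$.

(ii) By symmetry we may assume $\Im t\ge0$. Let $\zeta=\rho t$ and $s=\lvert\zeta\rvert=2\rho\in[\sqrt3,2]$. Write $\arcsin\zeta=\xi+\ii\omega$ with $\lvert\xi\rvert\le\pi/2$ and $\omega\ge0$, and let $\omega_0=\arcosh s>1$. Then $\Im\zeta=\cos\xi\sinh\omega$, and $s^2=\sin^2\xi+\sinh^2\omega$ gives $\cos^2\xi=\sinh^2\omega-\sinh^2\omega_0$. So $\omega\ge\omega_0$ and
\[
\omega-\omega_0\le\sinh\omega-\sinh\omega_0\le\cos\xi\le\Im\zeta.
\]
It follows that
\[
-\frac s2\le1-s\le\Im(\arcsin\zeta-\zeta)=\omega-\Im\zeta\le\omega_0\le\frac{2s}3.
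\]
The last inequality holds because $\min_u(\cosh u-\frac32u)=\frac12\sqrt{13}-\frac32\arsinh\frac32>0.01$. Now divide by $\rho$ and integrate.
\end{proof}

\begin{proposition}\label{prop:pos}
Let $\eta=0$ or $\pi/6$, and let $y(t)\coloneqq\sin(cR(t))=\sum_ky_kt^k$. Then $y_k\ge0$ for all $k$, and $\sum_ky_k=1$. Moreover, with $\varphi=\frac2\pi\arcsin$,
\begin{equation}\label{eq:real}
t=\frac\pi2\int\frac{\varphi(\rho t)}\rho\,d\mu(\rho)-b\,\varphi(y(t)),\qquad t\in[-1,1].
\end{equation}
\end{proposition}
\begin{proof}
As $y$ is odd, only odd $k$ need to be considered.

\underline{\textsc{Case I}: $k\le13$.}\; Write $\arcsin t=\sum s_kt^k$ and $(\arcsin t-t)^3=\sum\tau_kt^k$. For $k\ge3$, the $k$th coefficient of $R$ is $s_k\int\rho^{k-1}d\mu$. This lies in $[0.72s_k,s_k]$ when $k\le13$, because $\frac23+\frac13(\frac34)^6>0.72$. Since $R(t)=O(t^3)$, we have $y=cR-c^3R^3/6+O(t^{15})$. So $y_1=0$, and as $c^2/6<1.87$,
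\[
y_k\ge c\,(0.72s_k-1.87\tau_k),\qquad 3\le k\le13.
\]
Here $\tau_3=\tau_5=\tau_7=0$ and
\[
(s_9,s_{11},s_{13})=\Bigl(\frac{35}{1152},\frac{63}{2816},\frac{231}{13312}\Bigr),\qquad
(\tau_9,\tau_{11},\tau_{13})=\Bigl(\frac1{216},\frac1{160},\frac{439}{67200}\Bigr).
\]
The three ratios $s_k/\tau_k$ exceed $2.65$, whereas $1.87/0.72<2.6$. Hence $y_k\ge0$.

\underline{\textsc{Case II}: $k\ge15$.}\; We apply \eqref{eq:res} to $y(t)t^{-k-1}$ with $r=2$. On the circle, Lemma~\ref{lem:R}(ii) gives $\lvert y\rvert\le\cosh(4c/3)<\cosh4.46<44$. Thus
\begin{equation}\label{eq:yk}
2^ky_k\ge\frac2\pi\int_1^2\Im y(x+\ii0)\Bigl(\frac2x\Bigr)^k\frac{dx}x-44.
\end{equation}
By Lemma~\ref{lem:R}(i) and $cb=\pi/2$,
\[
\Im y(x+\ii0)=\sin\bigl(c(x-x_0)_+\bigr)\sinh\bigl(cJ(x)\bigr).
\]
This is nonnegative on $[1,2]$, since $c(2-x_0)<2.83<\pi$.

We claim that it is at least $2$ on $[1.3,1.9]$. The function $J$ is increasing. We have $J(1.3)=\arcosh1.3>0.756$ if $\eta=0$, and
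\[
J(1.3)\ge\tfrac23\arcosh1.3+\tfrac13\arcosh(0.65\sqrt3)>0.669
\]
if $\eta=\pi/6$. The claim follows from these bounds, valid for $x\in[1.3,1.9]$:
\[
\begin{array}{c|cccc}
\eta&c(x-x_0)&\sin(c(x-x_0))&cJ(x)&\sinh(cJ(x))\\\hline
0&\in[0.82,2.48]&>0.60&>2.08&>3.9\\
\pi/6&\in[0.48,2.50]&>0.46&>2.23&>4.5
\end{array}
\]
Since $(2/x)^k\ge(2/x)^{15}$ on $[1,2]$, \eqref{eq:yk} now yields
\[
2^ky_k\ge\frac4{15\pi}\Bigl[\Bigl(\frac2{1.3}\Bigr)^{15}-\Bigl(\frac2{1.9}\Bigr)^{15}\Bigr]-44>54-44>0.
\]

All coefficients are therefore nonnegative, and letting $t\uparrow1$ gives $\sum y_k=\sin(cb)=1$. Finally, $R$ is odd and increasing on $[-1,1]$, so $\lvert cR\rvert\le\pi/2$ there. Hence $b\,\varphi(y(t))=R(t)$, which is \eqref{eq:real}.
\end{proof}

\subsection{The inverse Haagerup function}

The function $h$ in \eqref{eq:h} is holomorphic on $\Omega$ and maps $[-1,1]$ bijectively onto itself. We will quote two results of Haagerup \cite{Haagerup}, which are also proved in \cite[Sections~3 and~5]{FLZ}. The first is that the inverse of $h$ on $[-1,1]$ is
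\begin{equation}\label{eq:H1}
\psi(w)=\frac4\pi w-\sum_{k\ge3\text{ odd}}p_kw^k,\qquad p_k\ge0,\qquad\sum_kp_k=\frac4\pi-1.
\end{equation}
The second is that for $x\ge1$,
\begin{equation}\label{eq:H2}
h(x+\ii0)=h_1(x)+\ii h_2(x),\qquad h_1(x)=\mathbf E(1/x),\qquad h_2(x)=(\mathbf K-\mathbf E)\bigl(\sqrt{1-x^{-2}}\bigr),
\end{equation}
where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals, as functions of the modulus. In particular $h_1$ is strictly increasing with $h_1(1)=1$, and the usual expansions of $\mathbf K$ and $\mathbf E$ give
\begin{equation}\label{eq:H3}
h_1(1+s)-1\sim\frac s2\log\frac1s,\qquad h_2(1+s)\sim\frac{\pi s}2\qquad(s\downarrow0).
\end{equation}

The next lemma is needed only for the strict inequality $K_\Gamma^\C<8/\pi-1$. We believe that the asymptotic formula in (i) goes back to \cite{Haagerup}, and we include a proof for completeness.

\begin{lemma}\label{lem:psi}
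\begin{enumerate}[\upshape (i)]
\item $p_k\sim4/(k\log k)^2$ as $k\to\infty$ through odd integers. In particular, $p_k=0$ for only finitely many odd $k$.
\item For $0<\rho<1$ and $w\in[-1,1]$,
\[
\frac{h(\rho\psi(w))}\rho=w+\sum_{k\ge3\text{ odd}}d_k(\rho)w^k,\qquad\sum_k\lvert d_k(\rho)\rvert<\infty,
\]
where each $d_k$ is a real polynomial with $d_k(1)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The real and imaginary parts of $\arcsin z$ have the same signs as those of $z$, and $\lvert\Im\arcsin z\rvert\ge\arcosh\lvert z\rvert$ for $\lvert z\rvert\ge1$. So $h$ vanishes only at $0$, and there is an $r>1$ with $\lvert h\rvert\ge2$ on $\lvert z\rvert=r$. By Lagrange inversion, $-kp_k=\Res_0h^{-k}$. Write $h(1+s+\ii0)=e^{u(s)+\ii v(s)}$ with $u$ real and $0\le v<\pi/2$. Then \eqref{eq:res} gives
\[
kp_k=\frac2\pi\int_0^{r-1}e^{-ku(s)}\sin(kv(s))\,ds+O(2^{-k}).
\]
By \eqref{eq:H3}, $u(s)\sim\frac s2\log\frac1s$ and $v(s)\sim\pi s/2$. Let $k$ be large. For $s\ge k^{-1/2}$ we have $u(s)\ge\log h_1(1+k^{-1/2})\ge k^{-1/2}$, so this range contributes $O(e^{-\sqrt k})$. For $s\le k^{-1/2}$, substitute $s=\tau/(k\log k)$. The function $e^{-ku}\sin(kv)\log k$ is then bounded in absolute value by $2\tau e^{-\tau/8}$, and it converges pointwise to $\frac\pi2\tau e^{-\tau/2}$. By dominated convergence,
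\[
(k\log k)^2p_k\to\int_0^\infty\tau e^{-\tau/2}\,d\tau=4.
\]

(ii) By \eqref{eq:H1}, $\psi$ belongs to the Banach algebra of absolutely convergent Taylor series, where its spectrum is the image of the closed complex unit disk. We claim that this image lies in $\Omega\cup\{-1,1\}$. Suppose that $w_0$ is the first point on some radius of the disk with $x\coloneqq\psi(w_0)\notin\Omega$. By analytic continuation, $h(\psi(tw_0))=tw_0$ for $0\le t<1$. Letting $t\uparrow1$ gives $\lvert\Re w_0\rvert=h_1(\lvert x\rvert)$. This forces $\lvert w_0\rvert=1$ and $\lvert x\rvert=1$, which proves the claim.

Thus $z\mapsto h(\rho z)$ is holomorphic near the spectrum of $\psi$, and the Wiener--L\'evy theorem gives $\sum\lvert d_k(\rho)\rvert<\infty$. The remaining statements follow by composing the power series and using $h(\psi(w))=w$.
\end{proof}

\section{Symmetric Grothendieck inequality with sharp bounds}\label{sec:main}

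\subsection{Upper bounds}

We begin with the decomposition announced in \eqref{eq:idea}. Its complex case is a restatement of the argument in \cite[Theorem~4.3]{FL}.

\begin{theorem}[Signed decomposition]\label{thm:dec}
For every $G\in\mathbb G^n$ there is a $C\in\mathcal T^n$ such that
\begin{equation}\label{eq:dec}
\varphi[G]=\beta G+(1-\beta)C.
\end{equation}
Consequently $K_\gamma^\Bbbk\le2/\beta-1$.
\end{theorem}
\begin{proof}
\underline{\textsc{Case I}: $\Bbbk=\R$.}\; Take $\eta=0$ in Proposition~\ref{prop:pos} and let $C=\varphi[y[G]]$. By Lemma~\ref{lem:round}, $y[G]\in\mathbb G^n$ and $C\in\mathcal T^n$. By \eqref{eq:real}, $G=\frac\pi2\varphi[G]-(\frac\pi2-1)C$.

\underline{\textsc{Case II}: $\Bbbk=\C$.}\; For odd $k$, let $W_k$ be the matrix with entries $\varphi(g_{ij})\lvert\varphi(g_{ij})\rvert^{k-1}$. It is a Schur product of copies of $\varphi[G]$ and its conjugate, so $W_k\in\mathcal T^n$. By \eqref{eq:H1}, $G=\frac4\pi\varphi[G]-\sum p_kW_k$, and we may take $C=(4/\pi-1)^{-1}\sum p_kW_k$.

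In both cases $G=\beta^{-1}\varphi[G]-(\beta^{-1}-1)C$, and Lemma~\ref{lem:dual} applies.
\end{proof}

For $K_\Gamma$, we may also use the matrices $\varphi[\rho G]$, whose diagonal entries are smaller than one.

\begin{proposition}\label{prop:Gamma}
$K_\Gamma^\R\le2\pi/3$ and $K_\Gamma^\C<8/\pi-1$.
\end{proposition}
\begin{proof}
\underline{\textsc{Case I}: $\Bbbk=\R$.}\; Take $\eta=\pi/6$ and apply \eqref{eq:real} entrywise to $G\in\mathbb G^n$. By Proposition~\ref{prop:pos} and Lemma~\ref{lem:round}, the matrices $\varphi[\rho G]$ and $\varphi[y[G]]$ lie in $\mathcal D^n$. The total weight is $a+b=2\pi/3$, and Lemma~\ref{lem:dual} applies.

\underline{\textsc{Case II}: $\Bbbk=\C$.}\; Let $\rho,\varepsilon\in(0,1)$, and let $W_k$ be as in the previous proof. All sums below run over odd $k\ge3$. By \eqref{eq:H1} and Lemma~\ref{lem:psi}(ii),
\[
G=\frac4\pi(1-\varepsilon)\varphi[G]+\frac{4\varepsilon}{\pi\rho}\varphi[\rho G]-\sum e_kW_k,\qquad
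e_k\coloneqq p_k+\frac{4\varepsilon}\pi d_k(\rho).
\]
We have $\sum d_k(\rho)=h(\rho)/\rho-1$ and $\lvert e_k\rvert=e_k+2(e_k)_-$. So Lemma~\ref{lem:dual} gives
\[
K_\Gamma^\C\le\frac8\pi-1+\frac{4\varepsilon}\pi\Bigl(\frac{1+h(\rho)}\rho-2\Bigr)+2\sum(e_k)_-.
\]
Now $(e_k)_-\le4\varepsilon\lvert d_k(\rho)\rvert/\pi$, and if $p_k>0$, then $(e_k)_-=0$ for all small $\varepsilon$. By dominated convergence, for fixed $\rho$ and $\varepsilon\downarrow0$,
\[
K_\Gamma^\C\le\frac8\pi-1+\frac{4\varepsilon}\pi\bigl(\Delta(\rho)+o(1)\bigr),\qquad
\Delta(\rho)\coloneqq\frac{2(1-\rho)-(1-h(\rho))}\rho+2\sum_{k:\,p_k=0}\lvert d_k(\rho)\rvert.
\]
By Lemma~\ref{lem:psi}, the last sum has finitely many terms and is $O(1-\rho)$ as $\rho\uparrow1$. On the other hand, \eqref{eq:h} shows that $h'(\rho)\to\infty$, so that $(1-h(\rho))/(1-\rho)\to\infty$. We may therefore fix $\rho$ with $\Delta(\rho)<0$ and then take $\varepsilon$ small.
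\end{proof}

\subsection{Lower bounds}\label{sec:lower}

One construction will serve for all four constants. For $S=\T$ or $\D$ and a square-integrable random variable $Y$ in $\Bbbk$, let
\[
\kappa_S(Y)\coloneqq\min_{0\le t\le1}\bigl[t^2+\E\dist(Y,tS)^2\bigr].
\]
Note that $\dist(Y,t\T)=\bigl\lvert\lvert Y\rvert-t\bigr\rvert$ and $\dist(Y,t\D)=(\lvert Y\rvert-t)_+$.

\begin{proposition}\label{prop:lower}
Let $Z$ be a standard Gaussian variable in $\Bbbk$. Then
\[
K_\gamma^\Bbbk\ge\frac{\kappa_\T(Z)}{1-\kappa_\T(Z)},\qquad
K_\Gamma^\Bbbk\ge\frac{\kappa_\D(Z)}{1-\kappa_\D(Z)}.
\]
\end{proposition}
\begin{proof}
Fix $d\in\mathbb N$. Take a sequence of finite lists $x_1,\dots,x_n$ of unit vectors in $\Bbbk^d$ whose empirical measures converge weakly to the uniform measure on the sphere. Replacing each list by all of its images under signed permutations of the coordinates preserves this convergence, so we may assume that
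\[
\frac1n\sum_{i=1}^nx_ix_i^*=\frac1dI.
\]
Let $G$ be the Gram matrix of the list. Then $P=(d/n)G$ is an orthogonal projection. Set
\[
\kappa_n\coloneqq\min_{\lVert u\rVert=1,\;0\le t\le1}\biggl[t^2+\frac1n\sum_{i=1}^n\dist\bigl(\sqrt d\,\langle x_i,u\rangle,tS\bigr)^2\biggr],\qquad
\lambda\coloneqq1-\kappa_n,\qquad A\coloneqq\frac1n(P-\lambda I).
\]
Since $PG=G$, we have $\tr(AG)=1-\lambda=\kappa_n$.

Let $\delta\in S^n$, and put $m=\lVert P\delta\rVert/\sqrt n$ and $\sigma=\lVert\delta\rVert^2/n$, both of which lie in $[0,1]$. Choose $\zeta$ in the range of $P$ with $\lVert\zeta\rVert^2=n$ and $\langle\zeta,\delta\rangle=nm$. Such a vector has entries $\zeta_i=\sqrt d\,\langle x_i,u\rangle$ for some unit vector $u$. Taking $t=m/(1+\sigma)$, we obtain
\[
\kappa_n\le t^2+\frac1n\lVert\zeta-t\delta\rVert^2=1-2tm+t^2(1+\sigma)=1-\frac{m^2}{1+\sigma}.
\]
Thus $m^2\le\lambda(1+\sigma)$. As some $\delta$ has $m>0$, this shows that $\lambda>0$. It also shows that
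\[
-\lambda\le\delta^*A\delta=m^2-\lambda\sigma\le\lambda.
\]
So $\lVert A\rVert_\theta\le\lambda$ if $S=\T$, and $\lVert A\rVert_\Theta\le\lambda$ if $S=\D$. In either case the corresponding constant is at least $\kappa_n/(1-\kappa_n)$.

The functions of $x_i$ being averaged in $\kappa_n$ are uniformly bounded and equicontinuous as $(u,t)$ varies. Hence $\kappa_n\to\kappa_S(Z_d)$ along our sequence, where $Z_d=\sqrt d\,g_1/\lVert g\rVert$ and $g=(g_1,\dots,g_d)$ is standard Gaussian. As $d\to\infty$, $Z_d\to g_1$ almost surely, and also in $L^2$ since $\E\lvert Z_d\rvert^2=1$. Finally, $\sqrt{\kappa_S}$ is $1$-Lipschitz on $L^2$, so $\kappa_S(Z_d)\to\kappa_S(Z)$.
\end{proof}

If $\E\lvert Y\rvert^2=1$, then minimizing $1-2t\,\E\lvert Y\rvert+2t^2$ gives
\begin{equation}\label{eq:kT}
\frac{\kappa_\T(Y)}{1-\kappa_\T(Y)}=\frac2{(\E\lvert Y\rvert)^2}-1.
\end{equation}
For $\Bbbk=\R$ and $d=2$, we have $(\E\lvert Z_2\rvert)^2=8/\pi^2$. The proof above thus shows that even for unit vectors in the plane, the constant is at least $\pi^2/4-1>1.467>\sqrt2$. In the notation of \cite{FL}, $K_{\gamma,1,2}^\R>K_{\G,1,2}^\R$, as mentioned in the introduction.

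\subsection{The four constants}

We may now prove \eqref{eq:new1} and \eqref{eq:new2}.

\begin{theorem}[Sharp symmetric Grothendieck inequality]\label{thm:main}
We have
\[
K_\G^\R<1.963<K_\Gamma^\R\le\frac{2\pi}3<K_\gamma^\R=\pi-1,\qquad
K_\G^\C<1.504<K_\Gamma^\C<K_\gamma^\C=\frac8\pi-1.
\]
\end{theorem}
\begin{proof}
Theorem~\ref{thm:dec}, Proposition~\ref{prop:lower}, and \eqref{eq:kT} give $K_\gamma^\Bbbk=2/\beta-1$. The upper bounds for $K_\Gamma^\Bbbk$ are in Proposition~\ref{prop:Gamma}, and those for $K_\G^\Bbbk$ follow from \cite{Krivine,Haagerup}.

It remains to estimate $\kappa_\D(Z)$, the minimum of $f(t)=t^2+\E(\lvert Z\rvert-t)_+^2$. Since $f''\ge2$, we have $\kappa_\D(Z)\ge f(t_0)-f'(t_0)^2/4$ for any $t_0>0$. Over $\R$,
\[
f(t)=t^2+(1+t^2)\erfc(t/\sqrt2)-\sqrt{2/\pi}\,te^{-t^2/2},\qquad f(0.436)>0.66259,\qquad\lvert f'(0.436)\rvert<0.002.
\]
Over $\C$,
\[
f(t)=t^2+e^{-t^2}-\sqrt\pi\,t\erfc(t),\qquad f(0.458)>0.60070,\qquad\lvert f'(0.458)\rvert<0.001.
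\]
So $\kappa_\D(Z)$ exceeds $0.66258$ and $0.60069$ respectively, and Proposition~\ref{prop:lower} gives the stated lower bounds.
\end{proof}

\section{Applications}\label{sec:apps}

Theorem~\ref{thm:dec} says more than the inequality for $\lVert\,\cdot\,\rVert_\gamma$, because it specifies the weight of each term. We record two consequences for optimization.

\subsection{Nonconvex quadratic programming}

Let $A\in\mathbb S^n$ and $S=\T$ or $\D$. Let $q_{\max}$ and $q_{\min}$ be the extreme values of $\delta^*A\delta$ on $S^n$. Let $r_{\max}$ be the maximum of $\tr(AX)$ over positive semidefinite $X$ with $x_{ii}=1$ if $S=\T$, or with $x_{ii}\le1$ if $S=\D$.

\begin{theorem}\label{thm:diff}
Let $x_1,\dots,x_n$ be vectors whose Gram matrix attains $r_{\max}$, let $g$ be standard Gaussian, and let $\delta_i=\lVert x_i\rVert\sgn\langle x_i,g\rangle$. Then $\delta\in S^n$ and
\[
\E(\delta^*A\delta)-q_{\min}\ge\beta(r_{\max}-q_{\min})\ge\beta(q_{\max}-q_{\min}).
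\]
\end{theorem}
\begin{proof}
Write the Gram matrix as $DGD$, with $G\in\mathbb G^n$ and $D$ the diagonal matrix of the norms $\lVert x_i\rVert$. By \eqref{eq:GH} and \eqref{eq:dec},
\[
\E(\delta\delta^*)=D\varphi[G]D=\beta DGD+(1-\beta)DCD.
\]
The matrix $DCD$ is a convex combination of matrices $\varepsilon\varepsilon^*$ with $\varepsilon\in S^n$, so $\tr(ADCD)\ge q_{\min}$. Hence $\E(\delta^*A\delta)\ge\beta r_{\max}+(1-\beta)q_{\min}$.
\end{proof}

In particular, positive semidefiniteness may be weakened in the $\pi/2$-Theorem \cite{Nesterov,Rietz} and in the $4/\pi$-Theorem of Ben-Tal, Nemirovski, and Roos \cite{BNR}.

\begin{corollary}\label{cor:cone}
If $\delta^*A\delta\ge0$ for all $\delta\in\T^n$, then $\lVert A\rVert_\gamma\le\beta^{-1}\lVert A\rVert_\theta$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:dec}, for each $G\in\mathbb G^n$ we have $\tr(AG)=\beta^{-1}u-(\beta^{-1}-1)v$ with $u,v\in[0,\lVert A\rVert_\theta]$.
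\end{proof}

Over $\R$, this covers all valid inequalities for the cut polytope, such as $(\delta_1+\delta_2+\delta_3)^2-\delta_1^2\ge0$, whose relaxation takes negative values.

\subsection{Hardness of approximation}

Let $S=\T$. After squaring the objective, \cite[Theorem~1.3]{BRS} states that for every $\varepsilon>0$ it is NP-hard to approximate $q_{\max}$ for positive semidefinite $A$ within a factor $\beta^{-1}-\varepsilon$. Such matrices have $q_{\min}\ge0$. So no randomized polynomial-time algorithm guarantees a constant fraction of $q_{\max}-q_{\min}$ larger than the $\beta$ of Theorem~\ref{thm:diff}, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. The same result shows that the semidefinite program $\lVert A\rVert_\gamma$ is an optimal approximation of $\lVert A\rVert_\theta$.

\begin{corollary}
For every $K<K_\gamma^\Bbbk$, it is NP-hard to approximate $\lVert A\rVert_\theta$ within a factor $K$.
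\end{corollary}
\begin{proof}
Suppose that we can compute $N(B)$ with $\lVert B\rVert_\theta\le N(B)\le K\lVert B\rVert_\theta$ for all $B\in\mathbb S^n$. Let $A\ne0$ be positive semidefinite and $q=q_{\max}$, so that $\tr A\le q\le n\tr A$. For every $s\ge0$ we have $s+N(A-sI/n)\ge q$. If $q/2\le s\le(1+\varepsilon)q/2$, then $\lVert A-sI/n\rVert_\theta\le s$, and so
\[
s+N(A-sI/n)\le(1+\varepsilon)\frac{1+K}2\,q.
\]
One of the numbers $s=(1+\varepsilon)^j\tr(A)/2$, $0\le j\le\lceil\log_{1+\varepsilon}n\rceil$, lies in this range. Minimizing over them approximates $q$ within the factor $(1+\varepsilon)(1+K)/2$. By Theorem~\ref{thm:main}, this factor is less than $\beta^{-1}$ when $\varepsilon$ is small.
\end{proof}

\end{document}
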